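\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[High-degree dispersive equations on the torus]{Sharp counterexamples for high-degree dispersive maximal operators on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carleson's problem asks how much Sobolev regularity of the initial data forces the solution of a dispersive equation to converge to that data almost everywhere. On the torus $\T^n$, Eceizabarrena and Yu proved that $s\geq n/(2(n+1))$ is necessary for every nonsingular integer polynomial symbol, and conjectured that this is the critical exponent whatever the degree $k$ of the symbol. We prove that the critical exponent is exactly $k/2$ for every such symbol of odd degree, once $n$ is large in terms of $k$. For every degree, it tends to $k/2$ as $n\to\infty$. We also show that the conjecture fails for every nonsingular symbol, and for every power of the Laplacian, in each dimension $n\geq 2$. The proofs combine a moment argument, related to one of An, Chu and Pierce, with the theory of forms in many variables.
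\end{abstract}

\maketitle

\section{Introduction}

Let $P\in\Z[X_1,\ldots,X_n]$ have degree $k\geq 2$, and write $\T^n=\R^n/\Z^n$ and $e(t)=e^{2\pi i t}$. For a trigonometric polynomial $f$ on $\T^n$, set
\[
T_t^{(P)}f(x):=\sum_{\xi\in\Z^n}\hat f(\xi)\,e(\xi\cdot x+P(\xi)t).
\]
This solves the periodic dispersive equation $\partial_t u=2\pi i P(D)u$ with initial data $f$, where $D=(2\pi i)^{-1}\nabla$. Carleson's problem is to find those $s$ for which every $f\in H^s(\T^n)$ satisfies
\begin{equation}\label{ptwise}
\lim_{t\to 0}T_t^{(P)}f(x)=f(x)\qquad\text{for a.e. } x\in\T^n.
\end{equation}
The associated \emph{critical exponent} $s_P$ is the infimum of those $s\geq0$ for which
\begin{equation}\label{maxest}
\Big\|\sup_{0<t<1}|T_t^{(P)}f|\Big\|_{L^2(\T^n)}\leq C_s\|f\|_{H^s(\T^n)}
\end{equation}
holds for all trigonometric polynomials $f$. Convergence holds for every $s>s_P$.

For the Schr\"odinger symbol $P(\xi)=|\xi|^2$ and $n\geq2$, the critical exponent was recently found to be $n/(n+2)$, by Cen, Gao and Zhang \cite{CGZ26} and by Gottlieb Fenves and Tan \cite{GFT26}. Much less is known in higher degrees. Call $P$ \emph{nonsingular} if its leading form $F$, the homogeneous part of degree $k$, satisfies $\nabla F(z)\neq0$ for all $z\in\C^n\setminus\{0\}$. Eceizabarrena and Yu \cite{EY24} proved that
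\begin{equation}\label{EY}
s_P\geq\frac{n}{2(n+1)}
\end{equation}
for every nonsingular $P$. They conjectured that this bound is sharp, so that the degree plays no role. In the other direction, counting the values taken by $P$ shows that $s_P\leq k/2$. Our main result is that in high dimensions this elementary upper bound is the truth.

\begin{thm}\label{thm_exact}
For each $k\geq3$ there is an integer $n_0(k)$ with the following property. Let $P$ be a nonsingular polynomial of degree $k$ in $n\geq n_0(k)$ variables. If $k$ is even, assume in addition that the leading form of $P$ vanishes on a real linear subspace of dimension $\binom{2k+1}{k}$. Then
\[ s_P=\frac k2.\]
For $P(\xi)=\xi_1^k+\cdots+\xi_n^k$ with $k$ odd, this holds for all $n\geq k2^{k-1}$.
\end{thm}

For example, the critical exponent of $\xi_1^3+\cdots+\xi_n^3$ is $3/2$ for all $n\geq12$. On $\R^n$, by contrast, $s>1/2$ suffices for every polynomial symbol \cite{RVV06}.

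Some extra hypothesis is needed in even degree, since $s_P<k/2$ when $P$ is a strictly convex form (Remark \ref{rem_convex}). Even then, the difference disappears as the dimension grows.

\begin{thm}\label{thm_limit}
Let $P$ be a nonsingular polynomial of degree $k\geq3$ in $n$ variables. If $r\geq k$ is an integer and $n>2^{k-1}r\binom{r+k}{k}$, then
\[ \frac k2\cdot\frac{r}{r+2k-1}\leq s_P\leq\frac k2.\]
In particular $s_P=k/2-O_k(n^{-1/(k+1)})$, uniformly in $P$.
\end{thm}

Our third result needs no lower bound on the dimension beyond $n\geq 2$.

\begin{thm}\label{thm_all}
Let $n\geq2$, and suppose that $\det\Hess P$ is not the zero polynomial. Then
\[ s_P\geq\frac{2n}{3n+4}.\]
This applies to every nonsingular $P$, and to $P(\xi)=|\xi|^{2m}$ for every integer $m\geq1$.
\end{thm}

Since $2n/(3n+4)>n/(2(n+1))$, the bound (\ref{EY}) is not sharp for any nonsingular symbol in any dimension $n\geq2$.

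In all three theorems, the lower bound comes with a failure of (\ref{ptwise}). For each $s\geq0$ below the stated lower bound, we find $f\in H^s(\T^n)$ and a sequence $t_\ell\to0^+$ such that
\begin{equation}\label{diverge}
\limsup_{\ell\to\infty}|T_{t_\ell}^{(P)}f(x)|=\infty\qquad\text{for a.e. }x\in\T^n.
\end{equation}
Thus Theorem \ref{thm_exact} solves Carleson's problem for its class of symbols, apart from the endpoint $s=k/2$.

We leave open that endpoint, the least admissible $n_0(k)$, and the exact value of $s_P$ for definite forms of degree $k\geq4$ in a fixed dimension. The symbols $|\xi|^{2m}$ with $m,n\geq2$ are singular over $\C$, and they behave differently from those in Theorem \ref{thm_limit}. For them we prove only that $2n/(3n+4)\leq s_P\leq1$.

\subsection{Method of proof}
The lower bounds follow from a family of counterexamples whose maximal functions are large at every point of the torus.

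\begin{thm}\label{thm_counter}
Let $P$ satisfy the hypotheses of Theorem \ref{thm_exact}, \ref{thm_limit} or \ref{thm_all}, and let $\sigma$ be the lower bound for $s_P$ asserted there. Fix $0\leq s<\sigma$. For each $j\geq2$ there are a trigonometric polynomial $f_j$ and a finite set $\Tcal_j\subset(0,1/j]$ such that
\begin{equation}\label{counter}
\|f_j\|_{H^s(\T^n)}\leq2^{-j},\qquad \max_{t\in\Tcal_j}|T_t^{(P)}f_j(x)|\geq4^j\quad\text{for all }x\in\T^n.
\end{equation}
\end{thm}

One step is related to the method that An, Chu and Pierce \cite{ACP23} developed for the symbol $\xi_1^k+\cdots+\xi_n^k$ on $\R^n$. They choose $t$, depending on $x$, so that the solution reduces to exponential sums modulo a prime $q$. They make no attempt to evaluate these sums. Instead, orthogonality and the Weil bound show that many of them are large, and a second moment argument shows that the corresponding boxes of points $x$ overlap little.

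We use a variant of this second moment argument, with $x$ held fixed and with the average taken over the times $a/q$. For a suitable set $B$ of frequencies, orthogonality computes both the second and the fourth moment of the solution over these times, and neither depends on $x$. Comparing the two moments produces, for each $x$, a time at which there is almost no cancellation (Proposition \ref{prop_large}).

It remains to find a large $B$. We take it inside a coset of a lattice on which $P$ is affine modulo $q$, as was done for $|\xi|^2$ in \cite{CGZ26}. In degree $k\geq 3$ there is no evident supply of such cosets, and our main task is to construct them. We show that the restriction of $P$ to an affine subspace can be \emph{prescribed}. Modulo a large prime $q$, any polynomial of degree at most $k$ in $r$ variables arises as such a restriction, using vectors of length little more than $q^{1/k}$ (Proposition \ref{prop_cong}). The exponent $1/k$ is the source of the exponent $k/2$ in Theorem \ref{thm_limit}. For Theorem \ref{thm_exact} we prescribe the restriction over $\Z$, so that $P$ essentially computes the integer with a given string of $k$ digits (Proposition \ref{prop_identity}). For Theorem \ref{thm_all} we work modulo $p^6$ and use an isotropic direction of the Hessian.

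\subsection{Related literature}

\subsubsection{Convergence results}
(a) For $|\xi|^2$ on $\R^n$, the critical exponent is $n/(2(n+1))$. This is due to Carleson \cite{Car80} and Dahlberg and Kenig \cite{DK82} for $n=1$. For $n\geq2$ it is due to Bourgain \cite{Bou16}, Du, Guth and Li \cite{DGL17}, and Du and Zhang \cite{DZ19}.

(b) For symbols of higher degree on $\R^n$, the counterexamples of \cite{ACP23} were extended by Eceizabarrena and Ponce-Vanegas \cite{EPV22} and by Chu and Pierce \cite{CP23}. Chu \cite{Chu26} reached the Euclidean upper bound $1/2$ for symbols whose leading form is affine along a suitable line, generalizing the non-elliptic example of Rogers, Vargas and Vega \cite{RVV06}. The affine subspaces in Theorem \ref{thm_exact} play a similar role. On the torus they must be integral, and the flow can wind around them many times.

(c) For $|\xi|^2$ on $\T^n$, the sufficiency of $s>n/(n+2)$ follows from Strichartz estimates \cite{MV08,WZ19,CLS21}. The necessity of $s\geq n/(2(n+1))$ was shown in \cite{MV08,CLS21,EL22}, and the gap was closed for $n\geq2$ in \cite{CGZ26,GFT26}. Those two papers already disprove the conjecture of \cite{EY24} for this one symbol. From \cite{CGZ26} we take the use of an affine congruence class of frequencies, and the device of selecting a lattice by discarding those that contain a short vector.

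(d) For $k\geq3$ on $\T^n$, the closest work is \cite{EY24}, which applies the method of \cite{ACP23} with the frequencies filling a cube. To our knowledge, (\ref{EY}) was the best lower bound available for nonsingular symbols of degree $k\geq3$, and $s_P$ had not been determined for any of them.

\subsubsection{Forms in many variables}
We use theorems of Birch \cite{Bir57,Bir62} and Brauer \cite{Bra45}, and the extension of \cite{Bir62} to inhomogeneous polynomials by Schmidt \cite{Sch85} and van Ittersum \cite{vI20}. Brandes \cite{Bra14} used the circle method to study the representation of one form by another. Proposition \ref{prop_identity} is an affine result of the same kind.

\subsection{Outline of the paper}
Section \ref{sec_sums} contains the estimates for exponential sums. Section \ref{sec_reduction} proves the upper bounds for $s_P$, and reduces the lower bounds to the construction of sets of frequencies. Section \ref{sec_restrict} prescribes the restriction of $P$ to an affine subspace, and Section \ref{sec_lattice} constructs the lattices for Theorem \ref{thm_all}. In Section \ref{sec_final} we fix the parameters and complete the proofs.

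\subsection{Notation}
We write $X\ll Y$ if $|X|\leq CY$, and $X\asymp Y$ if $X\ll Y\ll X$. The constant may depend on $P$, $r$, $s$, and on $\ep$ when it appears. We abbreviate $T_t^{(P)}$ to $T_t$, and $F$ always denotes the leading form of $P$. Adding a constant to $P$ does not change $|T_tf|$, so we assume that $P(0)=0$. The Sobolev norm is given by $\|f\|_{H^s}^2=\sum_\xi(1+|\xi|^2)^s|\hat f(\xi)|^2$. For a finite set $B\subset\Z^n$, we write $|B|$ for its cardinality and $B+B$ for its sumset. The distance from a real number $\alpha$ to $\Z$ is $\|\alpha\|$.

\section{Lower and upper bounds for exponential sums}\label{sec_sums}

\subsection{Large values at rational times}
Let $q\geq1$ be an integer. We call a finite nonempty set $B\subset\Z^n$ \emph{$q$-adapted} if, for all $\xi,\xi',\zeta,\zeta'\in B$,
\begin{equation}\label{adapted}
P(\xi)+P(\xi')\equiv P(\zeta)+P(\zeta')\pmod q\quad\Longleftrightarrow\quad \xi+\xi'=\zeta+\zeta'.
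\end{equation}
In other words, $P$ modulo $q$ is a Freiman isomorphism on $B$. Nonempty subsets of a $q$-adapted set are $q$-adapted. The next proposition takes the place of the arguments in \cite[\S2.1 and \S4.2]{ACP23}.

\begin{prop}\label{prop_large}
Let $B$ be $q$-adapted and let $f(x)=|B|^{-1/2}\sum_{\xi\in B}e(\xi\cdot x)$. Then for every $x\in\T^n$,
\[ \max_{1\leq a\leq q}|T_{a/q}f(x)|\geq\frac{|B|}{|B+B|^{1/2}}.\]
\end{prop}

\begin{proof}
Taking $\xi'=\zeta'$ in (\ref{adapted}) shows that $P$ is injective modulo $q$ on $B$. By orthogonality of the characters modulo $q$,
\[
\frac1q\sum_{a=1}^q|T_{a/q}f(x)|^2=\frac1{|B|}\sum_{\substack{\xi,\zeta\in B\\P(\xi)\equiv P(\zeta)\ (\mathrm{mod}\ q)}}e((\xi-\zeta)\cdot x)=1.
\]
In the fourth moment, the quadruples that survive the sum over $a$ are exactly those with $\xi+\xi'=\zeta+\zeta'$, by (\ref{adapted}). Each contributes $|B|^{-2}$, and by Cauchy--Schwarz there are at least $|B|^4/|B+B|$ of them. Hence
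\[
\frac{|B|^2}{|B+B|}\leq\frac1q\sum_{a=1}^q|T_{a/q}f(x)|^4\leq\max_{1\leq a\leq q}|T_{a/q}f(x)|^2.\qedhere
\]
\end{proof}

Our adapted sets all come from the following lemma.

\begin{lemma}\label{lem_affine}
Let $v\in\Z^n$.

(i) Let $\Lambda$ be a subgroup of $\Z^n$ on which the map $L(\xi)=P(v+\xi)-P(v)\bmod q$ is additive. Let $\Acal\subset\Lambda$ be finite and nonempty, and suppose that $L$ vanishes at no nonzero element of $\Acal+\Acal-\Acal-\Acal$. Then $v+\Acal$ is $q$-adapted.

(ii) Let $y_1,\ldots,y_r\in\Z^n$ and $\lambda_1,\ldots,\lambda_r\in\Z$ satisfy
\[P(v+m_1y_1+\cdots+m_ry_r)\equiv P(v)+\lambda_1m_1+\cdots+\lambda_rm_r\pmod q\]
for all $m\in\Z^r$. Let $M\geq1$ be an integer such that $\sum_j\lambda_jh_j\not\equiv0\pmod q$ for all nonzero $h\in\Z^r$ with $|h|_\infty<2M$. Then
\[B=\{v+m_1y_1+\cdots+m_ry_r: m\in\{0,\ldots,M-1\}^r\}\]
is $q$-adapted, $|B|=M^r$, and $|B+B|\leq2^r|B|$.
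\end{lemma}

\begin{proof}
In (i), the congruence in (\ref{adapted}) says that $L(\xi+\xi'-\zeta-\zeta')=0$, which gives the claim. In (ii), the map $L$ is additive on the group generated by the $y_j$, with $L(\sum_j h_jy_j)\equiv\sum_j\lambda_jh_j$, so (i) applies. The $M^r$ points listed are distinct because $P$ takes distinct values on them modulo $q$. Finally, $|B+B|\leq(2M-1)^r$.
\end{proof}

\subsection{Upper bounds for short sums}
We need cancellation in sums modulo $q$ whose variables have length only a little more than $q^{1/k}$. Completing the sum and applying the Weil bound would require length greater than $q^{1/2}$, so we use Weyl differencing. Estimates of this type are classical; compare \cite{Sch84}.

\begin{prop}\label{prop_short}
Let $P$ be nonsingular. There is a constant $C_F\geq1$ with the following property. Let $q$ be prime, and let $M,H$ be positive integers with $q>C_FM^{k-1}$ and $H^k\geq qM^{k-1}$. Then for every integer $\lambda$ with $q\nmid\lambda$, every integer polynomial $G$ of degree less than $k$, and every $\ep>0$,
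\[
H^{-n}\bigg|\sum_{z\in\{1,\ldots,H\}^n}e\Big(\frac{\lambda F(z)+G(z)}q\Big)\bigg|\ll H^\ep M^{-n/2^{k-1}}.
\]
The implied constant is independent of $\lambda$, $G$ and $q$.
\end{prop}

\begin{proof}
Let $S$ denote the left-hand side, and note that $M\leq H$. Let $\Psi$ be the symmetric $k$-linear form with $\Psi(z,\ldots,z)=k!F(z)$. Let $\Psi_i$ be the $(k-1)$-linear form obtained by taking the last argument to be the $i$th unit vector. Then $\Psi_i$ has integer coefficients, and $\Psi_i(z,\ldots,z)=(k-1)!\,\partial_iF(z)$.

Let $N$ count the integer tuples $(z^{(1)},\ldots,z^{(k-1)})$ with every $|z^{(l)}|_\infty\leq M$ for which
\begin{equation}\label{weyl}
\|\lambda\Psi_i(z^{(1)},\ldots,z^{(k-1)})/q\|<M^{k-1}H^{-k},\qquad1\leq i\leq n.
\end{equation}
Weyl differencing and Davenport's shrinking lemma give
\[ S^{2^{k-1}}\ll H^\ep M^{-(k-1)n}N,\]
uniformly in the coefficients of the phase. This is \cite[Lemmas 2.1--2.4]{Bir62}; see also the proof of \cite[Lemma 2.1]{vI20}.

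The right-hand side of (\ref{weyl}) is at most $1/q$, so (\ref{weyl}) forces $q\mid\Psi_i$. Choose $C_F$ so that $|\Psi_i|\leq C_FM^{k-1}$ on these tuples. Then $\Psi_i=0$ for every $i$. These equations define a cone in $\C^{(k-1)n}$. Since $F$ is nonsingular, the cone meets the $n$-dimensional diagonal only at the origin, so it has dimension at most $(k-2)n$. The standard bound for integer points on a variety \cite[\S3]{Bir62} now gives $N\ll M^{(k-2)n}$.
\end{proof}

\section{Reduction of the maximal function to a choice of frequencies}\label{sec_reduction}

\subsection{The upper bounds}

\begin{lemma}\label{lem_upper}
For every $P$ of degree $k$, both (\ref{ptwise}) and (\ref{maxest}) hold for $s>k/2$. If $P(\xi)=|\xi|^{2m}$, they hold for $s>1$.
\end{lemma}

\begin{proof}
For $\lambda\in\Z$, let $f_\lambda$ be the part of $f$ with frequencies in $\{\xi:P(\xi)=\lambda\}$. Since $1+|P(\xi)|\ll(1+|\xi|^2)^{k/2}$, Cauchy--Schwarz gives, for $s>k/2$,
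\[
\sum_\lambda\|f_\lambda\|_{L^2}\leq\Big(\sum_\lambda(1+|\lambda|)^{-2s/k}\Big)^{1/2}\Big(\sum_\lambda(1+|\lambda|)^{2s/k}\|f_\lambda\|_{L^2}^2\Big)^{1/2}\ll\|f\|_{H^s}.
\]
Thus $\sum_\lambda|f_\lambda|$ has $L^2$ norm $\ll\|f\|_{H^s}$. For a.e.\ $x$, the series $T_tf(x)=\sum_\lambda f_\lambda(x)e(\lambda t)$ therefore converges absolutely and is continuous in $t$. Both claims follow. For $|\xi|^{2m}$, group the frequencies according to the value of $|\xi|^2$ instead.
\end{proof}

\begin{remark}\label{rem_convex}
Suppose that $P=F$ is a form whose Hessian is positive definite on $\R^n\setminus\{0\}$. Nonsingular examples exist in every even degree: perturb $|\xi|^k$ slightly and clear denominators. Let $f$ have frequencies $|\xi|\asymp R$, and put $\rho=2(n+2)/n$. The discrete restriction theorem of Bourgain and Demeter \cite[Theorem 2.2]{BD15} and periodicity give $\|T_tf\|_{L^\rho(\T^{n+1})}\ll R^\ep\|f\|_{L^2}$. Bernstein's inequality in $t$ costs a factor $R^{k/\rho}$, so $s_P\leq\frac k2\cdot\frac n{n+2}$. This standard argument is not used in our proofs.
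\end{remark}

\subsection{From adapted sets to counterexamples}

\begin{prop}\label{prop_reduce}
Let $\sigma>0$. Suppose that for arbitrarily large $R$ there are a modulus $q$ and a $q$-adapted set $B$ with
\begin{equation}\label{goal}
\max_{\xi\in B}|\xi|\ll R,\qquad|B|\gg R^{2\sigma},\qquad|B+B|\ll|B|.
\end{equation}
Then for each $0\leq s<\sigma$ there are $f_j$ and $\Tcal_j$ as in Theorem \ref{thm_counter}.
\end{prop}

\begin{proof}
Fix $j$. Choose $B'\subset B$ with $|B'|\geq|B|/j$ on which $P$ is constant modulo $j$, and let $f=|B'|^{-1/2}\sum_{\xi\in B'}e(\xi\cdot x)$. Then $|T_tf(x)|$ has period $1/j$ in $t$. Let $\Tcal_j$ consist of the representatives in $(0,1/j]$ of the numbers $a/q$ modulo $1/j$. By Proposition \ref{prop_large},
\[\max_{t\in\Tcal_j}|T_tf(x)|\geq\frac{|B'|}{|B+B|^{1/2}}\gg\frac{R^\sigma}j\]
for every $x$, whereas $\|f\|_{H^s}\ll R^s$. Once $R$ is large enough in terms of $j$, a scalar multiple of $f$ satisfies (\ref{counter}).
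\end{proof}

\subsection{From counterexamples to divergence}
Clearly (\ref{counter}) contradicts (\ref{maxest}). To obtain a single divergent solution we randomize, in the spirit of Stein \cite{Ste61}.

\begin{lemma}\label{lem_diverge}
Let $s\geq0$, and suppose that $f_j$ and $\Tcal_j\subset(0,1/j]$ satisfy (\ref{counter}) for all $j\geq2$, with each $\Tcal_j$ finite. Then (\ref{diverge}) holds for some $f\in H^s(\T^n)$ and some sequence $t_\ell\to0^+$.
\end{lemma}

\begin{proof}
List the elements of $\Tcal_2,\Tcal_3,\ldots$ in turn to form the sequence $t_\ell$. Let $\omega_j$ be independent and uniformly distributed on the unit circle, and put $f=\sum_j\omega_jf_j\in H^s$. Since $\sum_j\|T_tf_j\|_{L^2}<\infty$ for each $t$, almost every $x$ satisfies $\sum_j|T_{t_\ell}f_j(x)|<\infty$ for all $\ell$. On this set we may take $T_{t_\ell}f(x)=\sum_j\omega_jT_{t_\ell}f_j(x)$.

Fix such an $x$ and an index $j$, and choose $t\in\Tcal_j$ with $|T_tf_j(x)|\geq4^j$. Conditionally on the other phases, $T_tf(x)$ is uniformly distributed on a circle of radius at least $4^j$. So the probability that $|T_tf(x)|<2^j$ is $O(2^{-j})$. By the Borel--Cantelli lemma, $\limsup_\ell|T_{t_\ell}f(x)|=\infty$ almost surely. Fubini's theorem gives one choice of phases that works for a.e.\ $x$.
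\end{proof}

\section{Prescribing the symbol on an affine subspace}\label{sec_restrict}

Throughout this section $P$ is nonsingular.

\subsection{The coefficient map}
Fix $r\geq1$. For a tuple $\ybf=(y_0,\ldots,y_r)$ of vectors with $n$ coordinates, expand
\[
P(y_0+u_1y_1+\cdots+u_ry_r)=\sum_{|\beta|\leq k}c_\beta(\ybf)u^\beta.
\]
Here $\beta$ runs over $J=\binom{r+k}{k}$ multi-indices. Each $c_\beta$ is an integer polynomial in the $(r+1)n$ coordinates of $\ybf$. Its homogeneous part of degree $k$, which we call $C_\beta$, is the corresponding coefficient for $F$.

For scalars $\eta=(\eta_0,\ldots,\eta_r)$ and a vector $z$, write $\eta\otimes z=(\eta_0z,\ldots,\eta_rz)$. Since $F$ is homogeneous, for any scalars $b=(b_\beta)$ we have
\begin{equation}\label{tensor}
\sum_\beta b_\beta C_\beta(\eta\otimes z)=\phi_b(\eta)F(z),\qquad
\phi_b(\eta):=\sum_\beta\frac{k!\,b_\beta}{(k-|\beta|)!\,\beta!}\,\eta_0^{k-|\beta|}\eta_1^{\beta_1}\cdots\eta_r^{\beta_r}.
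\end{equation}
Over a field of characteristic zero or greater than $k$, the form $\phi_b$ is nonzero whenever $b\neq0$. So every nontrivial combination of the $C_\beta$ restricts, on some subspace, to a nonzero multiple of $F$. This is the fact behind both results of this section.

\subsection{Prescribing the coefficients modulo a prime}

\begin{prop}\label{prop_cong}
Let $r\geq k$ and $n>2^{k-1}rJ$. Let $M$ be a sufficiently large integer, and let $q$ be a prime with $(2M)^r<q\leq2(2M)^r$. For any residues $\gamma_\beta$ modulo $q$, there is $\ybf\in(\Z^n)^{r+1}$ with
\[|\ybf|\ll M^{(r+k-1)/k},\qquad c_\beta(\ybf)\equiv\gamma_\beta\pmod q\quad\text{for all }\beta.\]
\end{prop}

\begin{proof}
Set $H=\lceil(qM^{k-1})^{1/k}\rceil\asymp M^{(r+k-1)/k}$. Since $r\geq k$, the hypotheses of Proposition \ref{prop_short} hold for large $M$. For each $\eta\in\{0,\ldots,k\}^{r+1}$, choose $z_\eta$ uniformly from $\{1,\ldots,H\}^n$, independently. Put
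\[\ybf=\sum_\eta\eta\otimes z_\eta,\]
so that $|\ybf|\ll H$.

Let $b\in\Z^J$ be nonzero modulo $q$. As $q>k$, the polynomial $\phi_b$ is nonzero over $\F_q$. It has degree at most $k$ in each variable, so $q\nmid\phi_b(\eta)$ for some $\eta\in\{0,\ldots,k\}^{r+1}$. Condition on all the random vectors except $z=z_\eta$. By (\ref{tensor}),
\[\sum_\beta b_\beta c_\beta(\ybf)=\phi_b(\eta)F(z)+G(z)\]
for an integer polynomial $G$ of degree less than $k$. Proposition \ref{prop_short} therefore gives
\[\mathbb{E}\,e\Big(\frac1q\sum_\beta b_\beta c_\beta(\ybf)\Big)\ll H^\ep M^{-n/2^{k-1}}.\]
By orthogonality, the probability that all $J$ congruences hold is
\[
q^{-J}\sum_{b\ (\mathrm{mod}\ q)}\mathbb{E}\,e\Big(\frac1q\sum_\beta b_\beta(c_\beta(\ybf)-\gamma_\beta)\Big)=q^{-J}+O(H^\ep M^{-n/2^{k-1}}).
\]
We have $q^{-J}\gg M^{-rJ}$ and $rJ<n/2^{k-1}$. So this probability is positive if $\ep$ is small and $M$ is large.
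\end{proof}

\subsection{Prescribing the coefficients over the integers}
We first bound the locus on which the coefficient map is singular.

\begin{lemma}\label{lem_rank}
Let $K$ be an algebraically closed field of characteristic zero, and let $V\subset K^n$ be a linear subspace. Consider the Jacobian matrix of $(C_\beta)_\beta$ with respect to all $(r+1)n$ variables. The set of $\ybf\in V^{r+1}$ at which it has rank less than $J$ has codimension at least $\dim V-J+1$ in $V^{r+1}$.
\end{lemma}

\begin{proof}
The set in question is the union, over $[b]\in\mathbb{P}^{J-1}$, of the cones
\[Z_b=\Big\{\ybf\in V^{r+1}:\nabla\sum_\beta b_\beta C_\beta(\ybf)=0\Big\}.\]
Fix $b$, and choose $\eta$ with $\phi_b(\eta)\neq0$. If $\eta\otimes z\in Z_b$, then differentiating (\ref{tensor}) in $z$ gives $\nabla F(z)=0$. Since $F$ has rational coefficients and is nonsingular over $\C$, it is nonsingular over $K$, and so $z=0$. Thus $Z_b$ meets the subspace $\eta\otimes V$ only at the origin, and $\dim Z_b\leq r\dim V$. The variety of pairs $([b],\ybf)$ with $\ybf\in Z_b$ therefore has dimension at most $r\dim V+J-1$, and so does its projection to $V^{r+1}$.
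\end{proof}

We quote two known results.

\begin{lemma}[Linear spaces of zeros]\label{lem_spaces}
For all $k,d\geq1$ there is an integer $n_1(k,d)$ such that the following hold when $n\geq n_1(k,d)$.

(i) If $k$ is odd, every rational form of degree $k$ in $n$ variables vanishes on a $d$-dimensional subspace of $\Q^n$.

(ii) For every prime $p$, any $k$ forms over $\Q_p$ in $n$ variables, of degrees $1,\ldots,k$, vanish on a common $d$-dimensional subspace of $\Q_p^n$.
\end{lemma}

Part (i) is due to Birch \cite{Bir57}, and part (ii) to Brauer \cite{Bra45}. Brauer's bound depends on the field only through the number of variables needed to solve diagonal equations. By \cite{DL63} that number is bounded independently of $p$.

\begin{lemma}[Birch's theorem]\label{lem_Birch}
Let $g_1,\ldots,g_I$ be integer polynomials of degree $k\geq2$ in $N$ variables, with leading forms $G_1,\ldots,G_I$. Let $V^*\subset\C^N$ be the set on which the Jacobian matrix of the $G_i$ has rank less than $I$, and assume that
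\[N-\dim V^*>I(I+1)(k-1)2^{k-1}.\]
Let $\mathfrak{B}\subset[-1,1]^N$ be a box with sides of length less than $1$. Suppose that the $G_i$ have a nonsingular common zero in the interior of $\mathfrak{B}$, and that the $g_i$ have a nonsingular common zero in $\Z_p^N$ for every prime $p$. Then the $g_i$ have a common integer zero in $H\mathfrak{B}$ for all sufficiently large $H$.
\end{lemma}

Here a zero is nonsingular if the Jacobian matrix of the system has rank $I$ there, over $\R$ or $\Q_p$ respectively. The lemma follows from the Hardy--Littlewood asymptotic formula, in which the local hypotheses make the singular integral and singular series positive. See \cite{Bir62} for forms, and \cite[\S\S2--3]{vI20} for polynomials.

\begin{prop}\label{prop_identity}
Under the hypotheses of Theorem \ref{thm_exact}, with $n_0(k)$ sufficiently large, there are vectors $y_0,\ldots,y_{k+1}\in\Z^n$ and positive integers $\gamma_1,\ldots,\gamma_k$ such that
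\begin{equation}\label{identity}
P(y_0+u_1y_1+\cdots+u_{k+1}y_{k+1})=\sum_{j=1}^k\gamma_j\,u_j\,u_{k+1}^{j-1}
\end{equation}
identically in $u$. The same holds for $P(\xi)=\xi_1^k+\cdots+\xi_n^k$ when $k$ is odd and $n\geq k2^{k-1}$.
\end{prop}

\begin{proof}
Take $r=k+1$, so that $J=\binom{2k+1}k$, and set
\[n_0(k)=\max\{n_1(k,J),\ J+J(J+1)(k-1)2^{k-1}\}.\]
Let $E$ be the set of the $k$ multi-indices that appear on the right of (\ref{identity}). We apply Lemma \ref{lem_Birch} to the polynomials $c_\beta$ with $\beta\notin E$. By Lemma \ref{lem_rank} with $V=\C^n$, we have $N-\dim V^*\geq n-J+1$, which is large enough.

We use the following consequence of Lemma \ref{lem_rank} twice. Let $V$ be a $J$-dimensional subspace of $\R^n$ or of $\Q_p^n$. The points of $V^{r+1}$ are Zariski dense in its extension to the algebraic closure. Hence there is $\ybf^*\in V^{r+1}$ at which the Jacobian matrix of the full system $(C_\beta)_\beta$ has rank $J$.

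\emph{The real condition.} The form $F$ vanishes on a $J$-dimensional real subspace $V$. This is a hypothesis when $k$ is even, and follows from Lemma \ref{lem_spaces}(i) when $k$ is odd. All the $C_\beta$ vanish on $V^{r+1}$, so the map $(C_\beta)_\beta$ is a submersion at $\ybf^*$ and sends $\ybf^*$ to $0$. There is therefore a nearby point, at which the rank is still $J$, with
\[C_\beta=0\quad(\beta\notin E),\qquad C_\beta>0\quad(\beta\in E).\]
By homogeneity we may scale this point into $(-1,1)^N$. Let $\mathfrak{B}$ be a closed box centered there, so small that $C_\beta>0$ on $\mathfrak{B}$ for each $\beta\in E$.

\emph{The $p$-adic conditions.} By Lemma \ref{lem_spaces}(ii), all the homogeneous parts of $P$ vanish on some $J$-dimensional subspace $V\subset\Q_p^n$. (Recall that $P(0)=0$.) Then all the $c_\beta$ vanish on $V^{r+1}$. Choose a $J\times J$ minor of the Jacobian matrix of $(C_\beta)_\beta$ that is nonzero at $\ybf^*$. The corresponding minor for $(c_\beta)_\beta$, evaluated at $\tau\ybf^*$, is a polynomial in $\tau$ whose coefficient of $\tau^{J(k-1)}$ is nonzero. Choose $\tau\in\Q_p$ that is not a root of this polynomial, and is so small that $\tau\ybf^*\in\Z_p^N$. Then $\tau\ybf^*$ is a nonsingular zero of the full system, and hence of our subsystem.

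For large $H$, Lemma \ref{lem_Birch} now gives an integer point $\ybf\in H\mathfrak{B}$ with $c_\beta(\ybf)=0$ for all $\beta\notin E$. For $\beta\in E$ we have $c_\beta(\ybf)=C_\beta(\ybf)+O(H^{k-1})\gg H^k$, and this value is positive. This proves (\ref{identity}).

For the diagonal form we use the classical identity
\[
\sum_{\delta\in\{\pm1\}^{k-1}}\delta_1\cdots\delta_{k-1}\,(X+\delta_1W_1+\cdots+\delta_{k-1}W_{k-1})^k=2^{k-1}k!\,XW_1\cdots W_{k-1}.
\]
It holds because only monomials that are odd in every $W_i$ survive the sum. As $k$ is odd, the signs can be moved inside the $k$th powers. For $1\leq j\leq k$, apply the identity with $X=u_j$, with $W_i=u_{k+1}$ for $i<j$, and with $W_i=1$ for $i\geq j$. Adding the results expresses $2^{k-1}k!\sum_ju_ju_{k+1}^{j-1}$ as a sum of $k2^{k-1}$ $k$th powers of integer affine functions of $u$. Take these functions as coordinates, and set any remaining coordinates to zero.
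\end{proof}

\section{Lattices on which the symbol is affine modulo $p^6$}\label{sec_lattice}

In this section $n\geq2$ and $P$ satisfies the hypothesis of Theorem \ref{thm_all}. Write
\[g(v)=\nabla P(v),\qquad A(v)=\Hess P(v),\qquad\Delta(v)=\det A(v).\]

\subsection{Heuristics}
We look for a coset on which $P$ is affine modulo $q$ and takes many values. Restricting to steps divisible by $q^{1/3}$ removes the Taylor terms of degree three and higher. Passing to a sublattice on which the Hessian vanishes to the required order removes the quadratic term, and brings the index to $q^{n/2}$. The linear term then takes $q^{2/3}$ values. The coset has about that many points in a cube of side $R$ when $R^n=q^{n/2+2/3}$. This suggests a gain of $q^{1/3}=R^{2n/(3n+4)}$. We take $q=p^6$, so that the powers of $q$ in the construction are integers.

\subsection{Counting isotropic directions}
For an odd prime $p$, call a pair $(v,w)\in\{0,\ldots,p^3-1\}^n\times\F_p^n$ \emph{admissible} if
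\[\Delta(v)\not\equiv0,\qquad w^TA(v)w\equiv0,\qquad g(v)\cdot w\not\equiv0\pmod p.\]
We will use two facts about a nondegenerate quadratic form over $\F_p$ in $n\geq3$ variables. It has $p^{n-1}+O(p^{n/2})$ zeros. It also vanishes identically on no hyperplane, so it has at most $2p^{n-2}$ zeros on each hyperplane.

\begin{lemma}\label{lem_count}
For infinitely many primes $p$, the number of admissible pairs is $\gg p^{4n-1}$.
\end{lemma}

\begin{proof}
Admissibility depends only on $v$ modulo $p$. It therefore suffices to find $\gg p^n$ classes $v$ modulo $p$, each with $\gg p^{n-1}$ choices of $w$. For large $p$, all but $O(p^{n-1})$ classes have $\Delta(v)\neq0$ and $g(v)\neq0$ in $\F_p$. If $n\geq3$, every such class has $\gg p^{n-1}$ choices of $w$, by the two facts above.

Let $n=2$. If $-\Delta(v)$ is a nonzero square in $\F_p$, then $A(v)$ has two isotropic lines. If also $g(v)\neq0$, then $g(v)\cdot w$ is not identically zero on one of them, which gives $p-1$ choices of $w$. So we need $-\Delta(v)$ to be a nonzero square for $\gg p^2$ classes $v$.

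Write $-\Delta=c\Delta_1\Delta_2^2$, with $c$ a nonzero integer, $\Delta_1,\Delta_2$ integer polynomials, and $\Delta_1$ squarefree over $\Q$. If $\Delta_1$ is constant, use the infinitely many primes modulo which $c\Delta_1$ is a nonzero square. Otherwise $\Delta_1$ has positive degree in one variable, say $v_1$. Its leading coefficient and its discriminant with respect to $v_1$ are nonzero polynomials in $v_2$. So for large $p$ and all but $O(1)$ values of $v_2$, the polynomial $\Delta_1(\cdot,v_2)$ is nonconstant and squarefree over $\F_p$. The Weil bound \cite[Theorem 11.23]{IK04} for the Legendre symbol then gives
\[\sum_{v_1\in\F_p}\Big(\frac{c\Delta_1(v_1,v_2)}p\Big)\ll p^{1/2}.\]
Hence $-\Delta(v)$ is a nonzero square for $p^2/2+O(p^{3/2})$ classes $v$.
\end{proof}

\subsection{Excluding short vectors}

\begin{lemma}\label{lem_short}
There is a constant $0<c_1<1$ such that, for each prime $p$ supplied by Lemma \ref{lem_count}, some admissible pair $(v,w)$ has the following property. No nonzero $h\in\Z^n$ with $|h|_\infty\leq Y:=c_1p^{4/n}$ satisfies
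\begin{equation}\label{bad}
w^TA(v)h\equiv0\pmod p,\qquad g(v)\cdot h\equiv0\pmod{p^3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h_0\in\Z^n$ be nonzero modulo $p$, and let $j\in\{2,3\}$. We claim that
\begin{equation}\label{vcount}
\#\{v\in\{0,\ldots,p^3-1\}^n:p\nmid\Delta(v),\ g(v)\cdot h_0\equiv0\ (\mathrm{mod}\ p^j)\}\leq kp^{3n-j}.
\end{equation}
The polynomial $v\mapsto g(v)\cdot h_0$ has gradient $A(v)h_0$, which is nonzero modulo $p$ at each point counted. So if there is any such point, the polynomial is nonzero modulo $p$ and has at most $kp^{n-1}$ zeros in $\F_p^n$. By Hensel's lemma, each relevant zero lifts to $p^{(j-1)(n-1)}$ zeros modulo $p^j$. Each of these has $p^{(3-j)n}$ lifts modulo $p^3$, and (\ref{vcount}) follows.

We now bound the number of admissible pairs that satisfy (\ref{bad}) for a given $h$.

Suppose first that $h$ is nonzero modulo $p$. If $n\geq3$, there are at most $kp^{3n-3}$ choices of $v$, and for each of them at most $2p^{n-2}$ choices of $w$. This gives at most $2kp^{4n-5}$ pairs. If $n=2$, there are no pairs. Indeed, the orthogonal complement of $w$ with respect to $A(v)$ is then the line through $w$. So $h$ would be a nonzero multiple of $w$ modulo $p$, contradicting $g(v)\cdot w\not\equiv0$. The number of vectors $h$ in this case is at most $(3Y)^n=(3c_1)^np^4$.

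Suppose next that $h=ph_0$. Since $Y<p^2$, the vector $h_0$ is nonzero modulo $p$. There are at most $kp^{3n-2}$ choices of $v$, and for each at most $2p^{n-1}$ choices of $w$. This gives at most $2kp^{4n-3}$ pairs. The number of vectors $h$ in this case is at most $(3Y/p)^n\leq(3c_1)^np^2$.

Altogether at most $4k(3c_1)^np^{4n-1}$ pairs are excluded. If $c_1$ is small enough, this is less than the number of pairs given by Lemma \ref{lem_count}.
\end{proof}

\subsection{Definition of the lattice}

\begin{prop}\label{prop_lattice}
For infinitely many primes $p$ there is a $p^6$-adapted set $B$ with
\[\max_{\xi\in B}|\xi|\ll p^{3+4/n},\qquad|B|\gg p^4,\qquad|B+B|\leq4^n|B|.\]
\end{prop}

\begin{proof}
Take $p$ large and $(v,w)$ as in Lemma \ref{lem_short}, and write $g=g(v)$ and $A=A(v)$. Since $2Aw$ is nonzero modulo $p$, Hensel's lemma lifts $w$ to an integer vector with $w^TAw\equiv0\pmod{p^2}$. Define
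\[
\Gamma=\{h\in\Z^n:w^TAh\equiv0\ (\mathrm{mod}\ p)\},\qquad\Lambda'=\Z w+p\Gamma,\qquad\Lambda=p^2\Lambda'.
\]
The group $p\Gamma$ has index $p^{n+1}$ in $\Z^n$, and it contains $pw$ but not $w$. Hence $\Lambda'$ has index $p^n$, and $\Lambda$ has index $p^{3n}$.

For $m=aw+ph'$ with $a\in\Z$ and $h'\in\Gamma$, we have
\[m^TAm=a^2w^TAw+2ap\,w^TAh'+p^2h'^TAh'\equiv0\pmod{p^2}.\]
The Taylor coefficients of $P$ at $v$ are integers and $p$ is odd, so
\[P(v+p^2m)\equiv P(v)+p^2g\cdot m+\tfrac12p^4m^TAm\equiv P(v)+g\cdot(p^2m)\pmod{p^6}.\]
Thus the map $L$ of Lemma \ref{lem_affine} is $L(\xi)=g\cdot\xi\bmod p^6$ on $\Lambda$, and it is additive there.

Suppose that $\xi=p^2(aw+ph')\neq0$ and $L(\xi)=0$. Since $p\nmid g\cdot w$, we must have $p\mid a$. Then $\xi=p^3h$ for some nonzero $h\in\Gamma$ with $g\cdot h\equiv0\pmod{p^3}$. By Lemma \ref{lem_short}, $|\xi|_\infty>p^3Y$.

Set $R=\lfloor p^3Y/4\rfloor\asymp p^{3+4/n}$ and $\Acal=\Lambda\cap[-R,R]^n$. By Lemma \ref{lem_affine}(i), the set $B=v+\Acal$ is $p^6$-adapted. Its elements have size $O(R)$, because $|v|_\infty<p^3$. Some coset of $\Lambda$ contains at least $R^n/p^{3n}$ integer points of $[0,R]^n$, and taking differences gives $|\Acal|\geq R^n/p^{3n}\gg p^4$. Finally, $\Acal+\Acal$ is covered by $4^n$ cubes of side $R$. Again by taking differences, each cube contains at most $|\Acal|$ points of $\Lambda$.
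\end{proof}

\section{Choice of parameters and concluding arguments}\label{sec_final}

We prove Theorem \ref{thm_counter} by verifying (\ref{goal}) in each of the three cases and applying Proposition \ref{prop_reduce}. We use a simple property of expansions in base $W$. If $W\geq2$ is an integer, and $a_1,\ldots,a_r$ are integers, not all zero, with $|a_j|<W$, then
\begin{equation}\label{digits}
0<\Big|\sum_{j=1}^ra_jW^{j-1}\Big|<W^r.
\end{equation}

\subsection{The exponent $k/2$}
Fix $y_0,\ldots,y_{k+1}$ and $\gamma_1,\ldots,\gamma_k$ as in Proposition \ref{prop_identity}. For a large integer $M$, set $W=2M\max_j\gamma_j$ and $v=y_0+Wy_{k+1}$, and choose a prime $q>W^k$. By (\ref{identity}),
\[P(v+m_1y_1+\cdots+m_ky_k)=\sum_{j=1}^k\gamma_jW^{j-1}m_j.\]
By (\ref{digits}), Lemma \ref{lem_affine}(ii) applies with $r=k$ and $\lambda_j=\gamma_jW^{j-1}$. It gives a $q$-adapted set of $M^k$ frequencies, each of size $O(M)$. So (\ref{goal}) holds with $R=M$ and $\sigma=k/2$.

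\subsection{The exponent $kr/(2(r+2k-1))$}
For a large integer $M$, choose a prime $q$ with $(2M)^r<q\leq2(2M)^r$. By Proposition \ref{prop_cong} there are integer vectors $y_0,\ldots,y_r$, of size $O(M^{(r+k-1)/k})$, such that
\[P(y_0+m_1y_1+\cdots+m_ry_r)\equiv\sum_{j=1}^r(2M)^{j-1}m_j\pmod q\]
for all $m\in\Z^r$. By (\ref{digits}) with $W=2M$, Lemma \ref{lem_affine}(ii) applies with $v=y_0$. It gives a $q$-adapted set of $M^r$ frequencies of size $O(R)$, where $R=M^{(r+2k-1)/k}$. Since $M^r=R^{kr/(r+2k-1)}$, the conditions (\ref{goal}) hold with
\[\sigma=\frac k2\cdot\frac r{r+2k-1}.\]
For large $n$, the largest $r$ with $n>2^{k-1}r\binom{r+k}k$ is comparable to $n^{1/(k+1)}$, with constants depending only on $k$. This gives the rate stated in Theorem \ref{thm_limit}.

\subsection{The exponent $2n/(3n+4)$}
Apply Proposition \ref{prop_lattice} with $R=p^{3+4/n}$. Since $p^4=R^{4n/(3n+4)}$, the conditions (\ref{goal}) hold with $\sigma=2n/(3n+4)$.

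We also check the two examples named in Theorem \ref{thm_all}. If $P$ is nonsingular, then $\nabla F:\C^n\to\C^n$ is homogeneous and vanishes only at the origin. It is therefore a finite map, hence dominant, and its Jacobian determinant $\det\Hess F$ is not identically zero. This determinant is the leading form of $\det\Hess P$. For $P(\xi)=|\xi|^{2m}$, the Hessian is positive definite on $\R^n\setminus\{0\}$.

Theorem \ref{thm_counter} is now proved. It gives the lower bounds in Theorems \ref{thm_exact}, \ref{thm_limit} and \ref{thm_all}, and with Lemma \ref{lem_diverge} it gives the divergence (\ref{diverge}). The upper bounds are those of Lemma \ref{lem_upper}. \qed

\end{document}
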